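\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem*{thmI}{Theorem I}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmAp}{Theorem A$'$}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\M}{\mathcal M}
\newcommand{\mm}{\mathfrak m}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\area}{area}

\title{Periodic points of Koch's maps: the slowest rate of expansion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G_{k,m}$ be Koch's endomorphism attached to unicritical polynomials of degree $d$, preperiod $k$ and period $m$. Its nonzero eigenvalues $\mu$ along cycles are known to satisfy $|\mu|>1$. We estimate the infimum $\gamma_{k,m}$ of $\frac1n\log|\mu|$, where $n$ is the period of the cycle. If $k=0$ or $m=1$, then $\gamma_{k,m}$ has exact order $(k+m)^{-2}$, and this order is attained at a fixed point. For every $k\ge1$ we determine $\gamma_{k,m}$ up to a polynomial factor: it is $d^{-w}$, where $w=\frac m2\bigl(1+\frac{m}{\gcd(k,m)}\bigr)$.
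\end{abstract}
\maketitle

\section{Introduction}

Let $f$ be a holomorphic endomorphism of an affine or projective space. Its \emph{eigenvalues along a cycle} of period $n$ are those of $D_zf^n$, where $z$ is a point of the cycle. The map is \emph{post-critically algebraic} if the forward images of its critical set form an algebraic hypersurface. Le conjectured that, for such maps of projective space of degree at least two, every eigenvalue is zero or has modulus greater than one.

Koch \cite{Ko} built a family of examples. Fix $d\ge2$ and $\beta\ne1$ with $\beta^d=1$. For $k\ge0$ and $m\ge1$ with $k+m\ge2$, the map $G_{k,m}$ of $\C^{k+m-1}$ has coordinates
\[
G_{0,m}(x)_i=x_{i-1}^d-x_{m-1}^d,\qquad
G_{k,m}(x)_i=\Bigl(x_{i-1}-\frac{\beta x_{k+m-1}-x_{k-1}}{\beta-1}\Bigr)^d\quad(k\ge1),
\]
where $x_0=0$. It induces a post-critically algebraic map of $\PP^{k+m-2}$.

\begin{thmI}[Le]
Every nonzero eigenvalue $\mu$ of $G_{k,m}$ along a cycle satisfies $|\mu|>1$.
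\end{thmI}

Koch \cite[Corollary 7.2]{Ko} proved this outside the post-critical set. The case of fixed points is the main theorem of \cite{Le1}, which is our starting point. All cycles are treated in \cite{Le2}, where independent work of Huguin on these eigenvalues is also reported. Recently Le proved the conjecture in full \cite{Le3}. Le's theorems give no rate. Buff, Epstein and Koch \cite[Theorem 4]{BEK} showed that the eigenvalues of $G_{0,m}$ at fixed points accumulate on the whole unit circle as $m\to\infty$, so a rate must depend on $(k,m)$. We study the best one,
\[
\gamma_{k,m}=\inf\Bigl\{\tfrac1n\log|\mu| \;:\; \mu\neq0 \text{ is an eigenvalue of $G_{k,m}$ along a cycle of period } n\Bigr\}.
\]
All periods are allowed, and so are cycles in the post-critical set. Throughout, $c$ and $C$ denote positive constants depending only on $d$.

\begin{thmA}
If $k=0$ or $m=1$, then
\[
\frac{c}{(k+m)^2}\le\gamma_{k,m}\le\frac{C}{(k+m)^2}.
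\]
The upper bound is given by an eigenvalue at a fixed point.
\end{thmA}

In the other cases no polynomial lower bound is possible.

\begin{thmAp}
Let $k\ge1$, $p=m/\gcd(k,m)$ and $w=m(p+1)/2$. Then
\[
\frac{c}{p^2(k+m)^2}\cdot\frac{d^{-w}}{k^2}\le\gamma_{k,m}\le C\,\frac{d^{-w}}{k^2}.
\]
\end{thmAp}

Thus the nonzero eigenvalues of every $G_{k,m}$ grow exponentially with the period, but the rate can be very small. For example, $\gamma_{1,m}=d^{-m(m+1)/2}m^{O(1)}$. When $k\ge1$ and $m\ge2$, our two bounds differ by a factor of order $p^2(k+m)^2$, and we do not determine the exact order.

Here is the approach. A cycle of $G_{k,m}$ is a periodic sequence of polynomials. As in \cite{DH,BEK,Le1}, eigenvalues are studied by pushing forward quadratic differentials. If an eigenvalue is close to the unit circle, then little area is lost at each step.

Area is lost by escaping to superattracting points. If this loss is small, the plane can be cut by short arcs into discs whose pull-backs have degree at most $d^w$. The isoperimetric inequality then gives the lower bound in Theorem A$'$. For Theorem A we also use the loss by cancellation. If it is small, the polynomials are close to local similarities outside a set of short boundary. The idea that small cancellation produces sets with small boundary goes back to McMullen \cite{Mc}.

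The upper bounds come from polynomials close to a parabolic one, in the spirit of \cite{Do}, and from cycles which follow a highly critical homoclinic orbit.

\section{Cycles of Koch maps as sequences of polynomials}

\subsection{The map $F_{k,m}$}
We use the model of \cite{Le1}. Put $M=k+m$ and $\M=\{x\in\C^M: x_k=\beta x_M\}$, with $x_0=0$. Define $F=F_{k,m}\colon\M\to\M$ by
\[
F(x)=y\iff y_{i+1}=x_i^d+y_1\quad(1\le i<M).
\]
The linear isomorphism $x\mapsto(x_{i+1}-x_1)_{1\le i<M}$ conjugates $F$ to $G_{k,m}$. The critical set of $F$ is $\{x_1\cdots x_{M-1}=0\}$. The union $\Delta$ of the hyperplanes $\{x_i=x_j\}$, $1\le i<j\le M$, is forward invariant and contains the critical values \cite[Section 3]{Le1}. By homogeneity, $F$ has nonzero fixed points, and $d$ is an eigenvalue at each of them. So $\gamma_{k,m}\le\log d$.

We set $L=m$ if $k=0$, and $L=pk$ if $k\ge1$.

\subsection{Critical orbits}
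Let $(z^t)_{t\in\Z}$ be a periodic orbit of $F$, and let $\mu\ne0$ be an eigenvalue of $D_{z^0}F^n$. Replacing the period $n$ by a multiple and $\mu$ by a power, we assume $m\mid n$. Set
\[
P_t(\zeta)=\zeta^d+z_1^{t+1},\qquad P_{s,t}=P_{t-1}\circ\dots\circ P_s,\qquad A_t=\{z_1^t,\dots,z_M^t\}.
\]
We call $i$ a \emph{label} of the point $z_i^t$. The map $P_t$ raises labels by one, with $M+1$ read as $k+1$. The finite critical values of $P_{s,t}$ lie in $A_t$.

For $t\ge s$ put $o_s(t)=P_{s,t}(0)$. For $t\in\Z$ put $\pi_s(t)=z_i^t$, where $k<i\le M$ and $i\equiv t-s \pmod m$. We call this label the \emph{slot} $s\in\Z/m\Z$. Each $\pi_s$ is an $n$-periodic orbit of the sequence $(P_t)$, and
\begin{equation}\label{eq:merge}
o_s(s+k)=\beta\,\pi_s(s+k),\qquad o_s(t)=\pi_s(t)\quad(t>s+k).
\end{equation}
Call the time $s$ \emph{periodic} if $\pi_s(s+k)=0$. When $k=0$, every time is periodic.

\begin{lemma}\label{lem:orbits}
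\begin{enumerate}
\item The time $s$ is periodic if and only if $s+k$ is. In that case $\pi_s=\pi_{s+k}$, and $o_s(t)=\pi_s(t)$ for all $t\ge s$.
\item If $o_s(t)=o_{s'}(t)$ with $s\ne s'$, then $\pi_s=\pi_{s'}$, and each of $s,s'$ is periodic or less than $t-k$.
\end{enumerate}
\end{lemma}

\begin{proof}
Two periodic orbits which meet agree at all times. If $s$ is periodic, then $o_{s+k}$ starts on $\pi_s$. So $o_{s+k}=\pi_s=\pi_{s+k}$, and \eqref{eq:merge} shows that $s+k$ is periodic. Being periodic depends only on $s$ modulo $n$, so (1) follows.

If $s$ is not periodic, the first time at which $o_s=\pi_s$ is $s+k+1$. In (2), \eqref{eq:merge} gives $\pi_s=\pi_{s'}$. If the common point were not $\pi_s(t)$, then $o_s$ and $o_{s'}$ would reach $\pi_s$ at the same later time, which forces $s=s'$. So the common point is $\pi_s(t)$, and (2) follows.
\end{proof}

The \emph{sinks} at time $t$ are $\infty$ and the points $\pi_s(t)$ with $s$ periodic. The orbit of a sink is critical at least once in any $L$ consecutive steps.

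\subsection{The transpose of the derivative}
The push-forward $P_*q$ of a quadratic differential is the sum of its pull-backs by the inverse branches of $P$. The same definition applies to area forms, and $|P_*q|\le P_*|q|$. Write $\|q\|=\int_\C|q|$ and $Q_a=\mathrm d\zeta^2/(\zeta-a)$. For $P=P_t$, partial fractions give (see \cite[Section 4]{Le1})
\begin{equation}\label{eq:push}
P_*Q_a=\frac{Q_{P(a)}-Q_{P(0)}}{P'(a)}\quad(a\ne0),\qquad P_*Q_0=0.
\end{equation}

\begin{lemma}\label{lem:dual}
Either $\mu$ is the multiplier of a fixed point $a\in A_0$ of $P_{0,n}$, or $(P_{0,n})_*q=q/\mu$ for some $q\ne0$ in the span of the $Q_a$, $a\in A_0$. If $k=0$ or $m=1$, the second alternative holds, and $\|q\|<\infty$ unless $\mu=d^n$.
\end{lemma}

\begin{proof}
An eigenvector gives an orbit $(v^t)$ of $DF$ with $v^{t+n}=\mu v^t$. Define $\dot o_s,\dot\pi_s$ from $v$ by the same labels as $o_s,\pi_s$, with $\dot o_s(s)=0$. They satisfy \eqref{eq:merge}, and each satisfies the linearized equation
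\[
\dot o(t+1)=P_t'(o(t))\,\dot o(t)+v_1^{t+1}.
\]
Suppose that $\pi_s=\pi_{s'}$ but $\dot\pi_s\ne\dot\pi_{s'}$. The difference solves the homogeneous equation, so $\mu=P_{0,n}'(\pi_s(0))$. This cannot occur if $k=0$, because $\mu\neq 0$, or if $m=1$, because there is one slot.

Assume that it does not occur. We claim that $\dot o_s=\dot\pi_s$ for periodic $s$. For $k=0$ this is the equation $v_M^s=0$. For $k\ge1$, the two agree from time $s+1$ on, since $P_s'(0)=0$. Then \eqref{eq:merge} gives $\dot\pi_s(s+k)=0$. Applying this to $s-k$ gives $\dot\pi_s(s)=\dot\pi_{s-k}(s)=0$, as claimed.

By Lemma \ref{lem:orbits}(2), $v^t$ is therefore a function on $A_t\cup\{0\}$ which vanishes at $0$. Put $\langle Q_a,v^t\rangle=v^t(a)$. By \eqref{eq:push}, $\langle (P_t)_*q,v^{t+1}\rangle=\langle q,v^t\rangle$. Hence $1/\mu$ is an eigenvalue of $(P_{0,n})_*$.

By \eqref{eq:push} again, an eigenvector is $(b\zeta^{-2}+O(\zeta^{-3}))\,\mathrm d\zeta^2$ near $\infty$. Each push-forward divides $b$ by $d$, so $b=0$ unless $\mu=d^n$.
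\end{proof}

\section{Dynamics of the sequence $(P_t)$}

All curves below are piecewise analytic. A \emph{region} is a bounded connected open subset of $\C$ whose boundary consists of finitely many curves. Its perimeter counts a boundary curve twice if the region lies on both sides of it.

\subsection{Degrees of pull-backs}
Let $k\ge1$. A \emph{class} is a residue class modulo $\gcd(k,m)$. There are $m/p$ classes, and each contains $p$ slots $s,s+k,\dots,s+(p-1)k$. A set of labels is \emph{overfull} if more than $p$ of them lie in one class. A subset of $\C$ is overfull at time $t$ if the set of all labels of its points is.

\begin{lemma}\label{lem:degree}
Let $\Omega\subset\C$ be a simply connected domain which is not overfull at time $t$. For $t'\le t$, the map $P_{t',t}$ has degree at most $d^w$ on each component of $P_{t',t}^{-1}(\Omega)$.
\end{lemma}

\begin{proof}
Let $\Omega_s$, $t'\le s\le t$, be the successive images of the component. Let $V$ be the set of $s<t$ with $0\in\Omega_s$. The map $P_s|\Omega_s$ has degree $d$ if $s\in V$ and is injective otherwise. We must show that $|V|\le w$.

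Call slot $s$ occupied at time $u$ if $\pi_s(u)\in\Omega_u$. An occupied slot stays occupied at later times. If $s\in V$ and $s+k<t$, then slot $s$ is occupied at time $s+k+1$. If moreover $s+k\notin V$, it is vacant at time $s+k$, by \eqref{eq:merge} and injectivity.

Split the elements of $V$ in one class into maximal chains $s,s-k,\dots,s-(l-1)k$, ordered by decreasing head $s$. A head $s\ge t-k$ accounts for the label $t-s\le k$ of $\Omega$. Any other head accounts for a slot which becomes occupied exactly at time $s+k+1$. These labels are distinct, so there are at most $p$ chains.

For the $i$-th head $s$, at most $p-i$ slots of the class are occupied at time $\min(s+k,t)$. They include $s-k,\dots,s-(l-1)k$, so $l\le p-i+1$. Hence $|V|\le\frac mp\cdot\frac{p(p+1)}2=w$.
\end{proof}

\subsection{Escape of area and short arcs}
The polynomial $P_{t,t+n}$ is post-critically finite. So the B\"ottcher coordinate $\phi_a$ of a sink $a$ maps its immediate basin onto the unit disc \cite[\S9]{Mi}. In these coordinates $P_t$ is, up to rotation, the identity or the $d$-th power. The basin contains no other point of $A_t$. Let $K_t$ and $K_t'$ be the complements of the discs $\{|\phi_a|\le\frac14\}$ and of the discs $\{|\phi_a|\le\frac12\}$ respectively.

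Let $u_0$ be a finite sum of forms $|q|$, with $q$ in the span of the $Q_a$, $a\in A_0$. For $t\geq0$ put
\[
u_t=(P_{0,t})_*u_0,\qquad \mm_t=\int_{K_t}u_t .
\]
The sequence $\mm_t$ is nonincreasing. We regard $u_t$ as a conformal metric. Its area density is subharmonic outside $A_t$, in any holomorphic coordinate.

An \emph{arc} at time $t$ is a simple curve from a sink to $\infty$ which otherwise avoids $A_t\cup\{\infty\}$, and whose part outside $K_t'$ consists of two radii at its ends. It is a \emph{line} if both ends are $\infty$.

\begin{proposition}\label{prop:arcs}
Let $\eps>0$, and suppose that $\mm_{t_0}-\mm_{t_0+T}\le\eps T\,\mm_{t_0}$ for all $T\ge0$. Then there are at most $2M$ arcs at time $t_0$ such that:
\begin{enumerate}
\item each has $u_{t_0}$-length at most $CL\sqrt{\eps\mm_{t_0}}$ inside $K'_{t_0}$;
\item their union $\Gamma$ contains all sinks;
\item if $k\ge1$, no component of $\C\setminus\Gamma$ is overfull.
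\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Lifting arcs.} We choose an arc at a late time $T$ and lift it step by step to arcs $\alpha_t$. Let $\ell_t$ be the $u_t$-length of $\alpha_t\cap K'_t$. By periodicity, $\alpha_T$ will come from a finite list. So $\ell_T$ is bounded independently of $T$, by subharmonicity.

By Minkowski's inequality, the squared lengths of the $d$ lifts of $\alpha_{t+1}\cap K'_{t+1}$ have sum at most $\ell_{t+1}^2$. Call a step \emph{good} if two lifts suit our purpose. At a good step we take the shorter of the two. The rest of $\alpha_t\cap K'_t$ consists of radial segments $\frac12<|\phi_a|\le2^{-1/d}$ near critical sinks. Thus, by subharmonicity,
\[
\ell_t\le\vartheta_t\,\ell_{t+1}+C\sqrt{\eta_t}.
\]
Here $\vartheta_t=2^{-1/2}$ at good steps and $\vartheta_t=1$ otherwise, and $\eta_t$ is the $u_t$-area of the annuli
\begin{equation}\label{eq:annuli}
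\{1/4<|\phi_a|<2^{-1/(2d)}\}
\end{equation}
about the sinks $a$ at which $P_t$ is critical.

A point of such an annulus leaves the sets $K_t$ after three critical steps. Hence $\sum_{t_0\le t<t_0+jL}\eta_t\le3\eps(j+3)L\,\mm_{t_0}$. Suppose that any $L$ consecutive steps after time $t_0+L$ include a good one. For large $T$, Cauchy--Schwarz on each block of $L$ steps then gives
\[
\ell_{t_0}\le C\sum_{j\ge1}2^{-j/2}\sqrt{L\cdot\eps(j+3)L\,\mm_{t_0}}\le CL\sqrt{\eps\mm_{t_0}}.
\]
For arcs ending on the orbit of a finite sink, every critical step is good. This gives a short arc to each finite sink.

\emph{Separating lines.} Let $k\ge1$. Let $S_{t_0}$ consist of $p+1$ labels of one class, none at a sink. We find a short line which \emph{splits} $S_{t_0}$, that is, has points of $S_{t_0}$ on both sides.

Obtain $S_{t+1}$ by raising the labels of $S_t$, and by adding the label $1$ if $k,M\in S_t$. Thus a member $o_s$ with label at most $k$ either fills the vacant slot $s$, or finds it occupied and is replaced by $o_{s+k}$. Since $|S_t|=p+1$, one member never settles, and it tries every slot of its class within $L$ steps. So for $t\ge t_0+L$, the set $S_t$ consists of $p$ slots and one \emph{traveller} $o_s$. By Lemma \ref{lem:orbits}, $s$ is not periodic and the traveller is distinct from the slots. Hence some line splits $S_T$.

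Suppose that $\alpha_{t+1}$ splits $S_{t+1}$, and let $D$ be its side which does not contain $z_1^{t+1}$. The lifts of $\alpha_{t+1}$ bound $d$ disjoint copies of $D$. If $k,M\in S_t$ and $z_{k+1}^{t+1}\in D$, then $z_k^t$ and $z_M^t$ lie in different copies. Two lifts then split $S_t$, and the step is good.

At any other step we can keep a chosen separated pair separated. Take the copy containing the predecessor of the member in $D$. The predecessor of the other member lies outside all copies; if that member is the label $1$, use $k$ as its predecessor. For $t\ge t_0+L$ we follow a pair made of the traveller and a slot, chosen anew after each good step. The traveller meets this slot within $L$ steps, and that step is good. So we obtain a short line.

Start with the arcs to the finite sinks, and add a splitting line as long as some complementary component is overfull. Each line strictly refines the partition of the labels, so at most $M$ lines are needed.
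\end{proof}

\subsection{Flat metrics}
Let $q$ be a nonzero rational quadratic differential with $\|q\|<\infty$. Away from its poles, the metric $|q|$ has nonpositive curvature. For a simply connected domain of nonpositive curvature, with area $A$, perimeter $\ell$ and inradius $\rho$, one has $\pi\rho^2\le A\le\rho\ell$. The second inequality is due to Burago and Zalgaller; see \cite[Chapter 1]{BZ} and \cite{Os}. Passing to a branched double cover, we get
\begin{equation}\label{eq:BZ}
\tfrac\pi2\rho^2\le A\le\rho\,\ell
\end{equation}
for simply connected domains containing at most one pole.

The \emph{holes} of a region $X$ are the bounded components of $\C\setminus X$, and its \emph{filling} is its union with them. Its \emph{depth} is
\[
\sup_{x\in X}\ \inf\{\text{length of }\alpha\cap X:\ \alpha\text{ is a path from $x$ to }\infty\}.
\]

\begin{lemma}\label{lem:depth}
Let $X$ be a region of depth at most $s$. Suppose that $q$ has no pole in $\overline X$ and at most one in the filling of $X$. Then $\area(X)\le Cs\,\ell(\partial X)$.
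\end{lemma}

\begin{proof}
By \eqref{eq:BZ}, the diameter of a hole is at most $C$ times the length of its boundary.

Let $Z$ be the complement of the filling. Suppose that some point is at distance more than $3s$ from $Z$. Join it to $Z$ by a path whose length in $X$ is at most $2s$. The holes met by this path before it reaches $Z$ have total diameter at least $s$. Add the path and these holes to $Z$, and repeat.

Each hole is added at most once. So the process stops, and the added paths have total length at most $C\ell(\partial X)$ in $X$. The final set $Z$ is connected. Its complementary components are therefore simply connected. They have inradius at most $3s$ and cover almost all of $X$. Apply \eqref{eq:BZ} to each.
\end{proof}

The next lemma is the source of the exponent $2$ in Theorem A.

\begin{lemma}\label{lem:rigid}
Let $P=P_{s,t}$. Let $q$ be as above, with poles in $A_s\cup\{\infty\}$, and put $Q=P_*q$. Assume that $0<\|Q\|\le2$ and $\|q\|-\|Q\|\le\eta$, where $0<\eta\le1$. Let $0<\theta\le\frac1{10}$.

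There are an open set $Y\Subset\C\setminus A_t$, finitely many disjoint regions $X_j\subset P^{-1}(Y)$ which cover $P^{-1}(Y)$ up to finitely many curves, and a function $\tau$ equal to a constant $\tau_j>0$ on $X_j$, such that:
\begin{enumerate}
\item[(a)] $|q|\le\tau_j|P^*Q|$ on $X_j$;
\item[(b)] $\sum_{P(x)=y}\tau(x)\le1+\theta$ for almost every $y\in Y$;
\item[(c)] $\sum_j\tau_j\,\ell_{P^*Q}(\partial X_j)\le C\theta^{-2}\sqrt{M\eta}$;
\item[(d)] $\area_Q(\C\setminus Y)\le C\theta^{-1}\sqrt\eta$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use the metrics $|Q|$ and $|P^*Q|$ throughout. Let $\Sigma$ consist of $A_t$, $\infty$ and the zeros of $Q$. Then $|\Sigma|\le2M$, and the cone angles at $\Sigma$ have sum at most $4\pi M$. Let $r$ be the distance to $\Sigma$. The set $\{r\le\rho\}$ has area at most $CM\rho^2$ and perimeter at most $CM\rho$. Put
\[
\rho_0=\sqrt{\eta/M},\qquad \delta=\sqrt{M\eta}=M\rho_0=\eta/\rho_0 .
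\]
Discs are Euclidean discs immersed in the complement of $\Sigma$ by the exponential map, and are counted with multiplicity. By invariance of the Liouville measure, \emph{reversing} the segment from $y$ to $\exp_y\xi$ preserves the product of the area measures in $y$ and $\xi$.

\emph{Step 1: local estimates.}
Let $h=q/P^*Q$. Outside $\Sigma$, write $h_g=h\circ g$ for the local inverse branches $g$ of $P$. These functions are holomorphic, and $\sum_gh_g=1$. So
\[
e=\sum_g|h_g|-1=\sum_g(|h_g|-\operatorname{Re}h_g)
\]
is nonnegative and subharmonic, and $\int e\le\eta$. For $0<\lambda\le1$ we have $\sum_g|\operatorname{Im}h_g|\le\sqrt{2e(1+e)}\le C(\lambda+e/\lambda)$. Hence, if $B$ is a disc of radius $R$ about $y$,
\begin{equation}\label{eq:grad}
\sum_g|h_g'(y)|\le\frac CR\Bigl(\lambda+\frac1{\lambda R^2}\int_Be\Bigr).
\end{equation}
Jensen's formula bounds the integral of the Laplacian of $e$ over $\frac12B$ by $CR^{-2}\int_Be$. Take $R=r(y)/2$, integrate over $y$ and reverse. This gives
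\begin{equation}\label{eq:energy}
\int r^2\sum_g\frac{|h_g'|^2}{|h_g|}\le C\eta .
\end{equation}

\emph{Step 2: a piecewise constant approximation.}
We use the Delaunay and Voronoi decompositions determined by $\Sigma$; see \cite[\S4]{MS} and \cite[\S2]{BS}. Each Delaunay cell is a convex polygon inscribed in a disc centred at a Voronoi vertex. There are at most $6M$ edges. An edge $E$ of length $l$ is dual to a Voronoi edge $E^*$, which joins the centres of the two adjacent cells. On $E^*$ we have $r=\sqrt{\sigma^2+l^2/4}$, for an arclength parameter $\sigma$. The segments from $E^*$ to the ends of $E$ sweep out two triangles of height $l/2$, and all these triangles tile the sphere.

On each lift of a cell, let $\tilde h$ be the constant value of $|h|$ at the lifted centre. We claim that $\tilde h$ has total variation at most $C\delta$ over $\{r>\rho_0\}$.

Only edges with $l>2\rho_0$ meet this set. Let $e_a(y)$ be the mean of $e$ on the disc of radius $a\,r(y)$ about $y$. By \eqref{eq:grad} with $\lambda=\rho_0/r$, the lifts of $E$ contribute at most
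\[
l\int_{E^*}\sum_g|h_g'|\le Cl\int_{E^*}\Bigl(\frac{\rho_0}{r^2}+\frac{e_{1/8}}{\rho_0}\Bigr)\,\mathrm d\sigma .
\]
The first term is at most $C\rho_0$. For the second, note that $e_{1/8}(y)\le Ce_{1/2}(y')$ when $y'$ is within $r(y)/8$ of $y$. So $l\int_{E^*}e_{1/8}$ is at most $C$ times the integral of $e_{1/2}$ over the two triangles. Reversal gives $\int e_{1/2}\le C\eta$. Summing over the edges proves the claim.

\emph{Step 3: the error of the approximation.}
Put $D(y)=\sum_{P(x)=y}\bigl||h(x)|-\tilde h(x)\bigr|$. We claim that
\begin{equation}\label{eq:dev}
\int_{r>\rho_0}D\le C\sqrt\eta,\qquad \int_{r>\rho_0}\frac D{r^2}\le CM .
\end{equation}
Let $\rho=2^j\rho_0$ with $j\ge0$, and let $y$ lie in $U_\rho=\{\rho\le r<2\rho\}$. Then $D(y)$ is at most the integral of $\sum|h_g'|$ along the segment $(y_\sigma)$ from $y$ to the centre of its cell. The disc of radius $\sigma$ about $y_\sigma$ lies in the circumscribed disc. Split the segment into the parts $R\le\sigma\le2R$, for $R=\rho,2\rho,4\rho,\dots$, and the part $\sigma\le\rho$, to which we assign $R=\rho/2$. On each part $r\ge R$.

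Apply \eqref{eq:grad} to discs of radius $R/2$. The part contributes at most
\[
C\Bigl(\lambda+\frac1{\lambda R^2}\int_{W_R(y)}e(\exp_y\xi)\,\mathrm d\xi\Bigr),
\]
where $W_R(y)$ is the union of these discs, seen in the tangent plane at $y$. For $\xi\in W_R(y)$ we have $|\xi|\le3R$, and $y'=\exp_y\xi$ satisfies $R/2\le r(y')\le7R$.

For fixed $y'$, the reversed vectors form a set of area at most $C\rho R$. This is clear for $R=\rho/2$. For $R\ge\rho$, suppose that two of them lie on one ray and end at $y_1$ and, farther, at $y_2$. The convex hull of $y_2$ and the disc of radius $R/2$ about $y'$ lies in a circumscribed disc. Hence $2\rho>r(y_1)\ge|y_1-y_2|/6$. So each ray carries a set of length at most $12\rho$, which gives the area bound.

Let $\eta_R$ be the integral of $e$ over $\{R/2\le r\le7R\}$, so that $\sum_R\eta_R\le C\eta$. Take $\lambda=\kappa\sqrt{\rho/(2R)}$ with $0<\kappa\le1$. Integrating over $U_\rho$ and reversing, we obtain
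\[
\int_{U_\rho}D\le C\kappa\area(U_\rho)+\frac C\kappa\sum_{R\ge\rho/2}\sqrt{\rho/R}\;\eta_R .
\]
With $\kappa=\sqrt\eta$, summation over $\rho$ gives the first bound in \eqref{eq:dev}. With $\kappa=\rho_0/\rho$, the right side is at most $CM\rho_0\rho$, which gives the second.

\emph{Step 4: rounding.}
Over $\{r>\rho_0\}$, put $H=\max(|h|,(1+\theta)\tilde h)+\theta/\deg P$. Where $|h|$ is the larger term, $|h|\le\frac2\theta(|h|-\tilde h)$. By Cauchy--Schwarz, \eqref{eq:energy} and \eqref{eq:dev}, the integral of $|h'|$ over that set is at most $C\sqrt{\eta M/\theta}$. With Step 2, the total variation of $H$ is at most $C\delta/\theta$.

The sum $\widehat H$ of $H$ over the fibres satisfies $\widehat H\le1+4\theta$ wherever $e+D<\theta$. By the coarea formula there is $b\in(1+4\theta,1+5\theta)$ such that $Y=\{r>\rho_0,\ \widehat H<b\}$, taken as a regular open set, has perimeter at most $C\delta/\theta^2$. The first bound in \eqref{eq:dev} gives (d).

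Let $\tau$ be $H$ rounded up to a geometric progression of ratio $1+\theta$. Let the $X_j$ be the maximal regions of $P^{-1}(Y)$ on which $\tau$ is almost everywhere constant. Then (a) holds. The sum in (c) is at most
\[
2\ell(\partial Y)+3\sum_a a\,\ell\bigl(\partial\{H>a\}\cap P^{-1}(Y)\bigr),
\]
where $a$ runs through the progression. Average over the position of the progression. By the coarea formula, some position makes the last sum at most $C\delta/\theta^2$. This proves (c). Finally, (b) holds with $1+7\theta$ in place of $1+\theta$, and we replace $\theta$ by $\theta/7$.
\end{proof}

\section{Eigenvalues of Koch maps}

\subsection{Lower bounds along all cycles}

\begin{proposition}\label{prop:lowA}
If $k=0$ or $m=1$, then $\gamma_{k,m}\ge c/M^2$.
\end{proposition}

\begin{proof}
Here $L\le M$. If $k=0$, every point of $A_{t-L}$ is critical for $P_{t-L,t}$. If $m=1$, all these points have the same image. In both cases,
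\begin{equation}\label{eq:onepole}
\text{a domain on which $P_{t-L,t}$ is injective contains at most one point of $A_{t-L}$.}
\end{equation}

Suppose that $\frac1n\log|\mu|\le\eps=c_0/M^2$, where $c_0$ is small. Lemma \ref{lem:dual} gives integrable differentials $q_t\ne0$, $t\in\Z$, with $q_{t+1}=(P_t)_*q_t$ and $q_{t+n}=q_t/\mu$. The numbers
\[
a_t=\log\frac{\|q_t\|}{\|q_{t+1}\|}+\log\frac{\int_{K_t}|q_t|}{\int_{K_{t+1}}|q_{t+1}|}
\]
are nonnegative and periodic, with mean at most $2\eps$. By the Hardy--Littlewood maximal inequality, we may shift time so that $\sum_{|t|\le T}a_t\le C\eps T$ for all $T\ge1$. Normalize $\|q_0\|=1$.

\emph{Two uses of short arcs.} Apply Proposition \ref{prop:arcs} to $u_0=|q_0|$, with $t_0=0$ and with $C\eps$ in place of $\eps$. The poles of $q_0$ are simple, so the radial ends have length at most $C$. Hence each arc has length at most $C$. The components of $\C\setminus\Gamma$ are simply connected and contain at most one pole. By \eqref{eq:BZ}, every point is within some distance $s_0\le C$ of $\infty$ for $|q_0|$.

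The hypothesis of Proposition \ref{prop:arcs} always holds with $\eps=1$. So at each time $t$ there is a union $\Gamma_t$ of arcs, of total $|q_t|$-length at most $CM^2\|q_t\|^{1/2}$, whose complementary components contain at most one pole each.

\emph{The induction.} Let $I$ be the least integer with $0.8^I\le\eps$. For $1\le i\le I$, put $\theta_i=1/(10i^2)$ and $\eta_i=C\eps iM$. We have $I=O(\log(1/\eps))$ and $\eps M\le\sqrt\eps$. So for small $c_0$, Lemma \ref{lem:rigid} applies to $P=P_{-iL,-(i-1)L}$ and $q=q_{-iL}$, with these parameters.

We construct disjoint \emph{active} regions $X$ at time $-iL$. Each carries a number $s(X)\le0.8^is_0$ which bounds its depth for $|q_{-iL}|$. Its \emph{cost} is $s(X)\ell(\partial X)$. We start at time $0$ with $\C$ itself, with $s=s_0$ and cost zero.

At stage $i$, consider the components $X'$ of the sets $X_j\cap P^{-1}(X)$, where $X$ was active at stage $i-1$. Put $s(X')=\sqrt{\tau_j}\,s(X)$. Since $P$ is a polynomial, paths to $\infty$ lift to paths to $\infty$. So (a) shows that $s(X')$ bounds the depth of $X'$. It also shows that the cost of $X'$ is at most $s(X)\,\tau_j\,\ell_{P^*Q}(\partial X')$.

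By (b) and (c), the total cost of the regions $X'$ is at most
\[
(1+\theta_i)\cdot(\text{total cost of the regions }X)+C\,0.8^i\,\theta_i^{-2}\sqrt{M\eta_i}.
\]
By (d) and $|Q|\le P_*|q|$, their total area is at least that of the regions $X$, minus $C\theta_i^{-1}\sqrt{\eta_i}$.

If $\tau_j\le0.6$, then $s(X')\le0.8\,s(X)$, and we declare $X'$ active. If $\tau_j>0.6$, we set $X'$ aside. In that case (b) shows that $P$ is injective on $X'$. By the argument principle, applied to Jordan curves in $X'$, it is injective on the filling. By \eqref{eq:onepole} and Lemma \ref{lem:depth}, the area of $X'$ is at most $C$ times its cost.

After stage $I$, cut the active regions along $\Gamma_{-IL}$. This does not increase their depth, and it adds at most $C\,0.8^IM^2\le Cc_0$ to the total cost. Lemma \ref{lem:depth} now applies to them too. The product $\prod(1+\theta_i)$ is bounded, so
\[
1=\|q_0\|\le C\sum_{i\le I}0.8^i\,i^4\sqrt{M\eta_i}+Cc_0+C\sum_{i\le I}i^2\sqrt{\eta_i}
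\le C\sqrt{c_0}+CI^4\eps^{1/4}.
\]
Since $\eps\le c_0$, this is false when $c_0$ is small enough.
\end{proof}

\begin{proposition}\label{prop:lowB}
If $k\ge1$, then $\gamma_{k,m}\ge c\,d^{-w}/(ML)^2$.
\end{proposition}

\begin{proof}
Take $u_0=\sum_{a\in A_0}|Q_a|$. Then $|\mu|^j\mm_{jn}$ is bounded below by a positive number. This is immediate in the second alternative of Lemma \ref{lem:dual}. In the first, $a$ is repelling, because $P_{0,n}$ is post-critically finite \cite[Corollary 14.5]{Mi}. The $j$-th local preimage of a small disc about $a$ then has $|Q_a|$-area comparable to $|\mu|^{-j}$.

Let $\eps>\max(0,\frac1n\log|\mu|)$. Then $e^{\eps t}\mm_t$ tends to infinity, so it is minimal at some time $t_0$. Proposition \ref{prop:arcs} applies there. Write $u=u_{t_0}$ and $\mm=\mm_{t_0}$.

The annuli \eqref{eq:annuli} about all the sinks have total area at most $3\eps L\mm$. So each boundary circle of $K'_{t_0}$ has length at most $C\sqrt{\eps L\mm}$. The components $\Omega$ of $K'_{t_0}\setminus\Gamma$ are simply connected and not overfull. Their total perimeter is at most $CML\sqrt{\eps\mm}$.

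The substitution $\zeta=a+\xi^2$ gives the isoperimetric inequality $2\pi A\le\ell^2$ for $|Q_a|$. Let $\Omega'$ be a component of $P_{0,t_0}^{-1}(\Omega)$, and let $u'$ be the push-forward of the restriction of $|Q_a|$ to $\Omega'$. Lemma \ref{lem:degree} and Cauchy--Schwarz over the inverse branches give
\[
2\pi\area_{u'}(\Omega)\le\ell_{Q_a}(\partial\Omega')^2\le d^w\,\ell_{u'}(\partial\Omega)^2 .
\]
Sum over $a$ and $\Omega'$. By Minkowski's inequality, $2\pi\area_u(\Omega)\le d^w\ell_u(\partial\Omega)^2$. Summing over $\Omega$ gives $\mm\le3\eps L\mm+Cd^w(ML)^2\eps\mm$. Hence $\eps\ge c\,d^{-w}/(ML)^2$.
\end{proof}

\subsection{Small eigenvalues at fixed points}

\begin{proposition}\label{prop:upA}
\begin{enumerate}
\item For each $k\ge1$, some $P(\zeta)=\zeta^d+z_1$ has a fixed point $\alpha\ne0$ with $P^k(0)=\beta\alpha$, whose multiplier $\lambda$ satisfies $0<\log|\lambda|\le C/k^2$.
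\item If $k=0$ or $m=1$, then $F$ has an eigenvalue $\mu\neq0$ at a fixed point with $\log|\mu|\le C/M^2$.
\end{enumerate}
\end{proposition}

\begin{proof}
As a polynomial in $z_1$, the expression $\beta P^{k+1}(0)-P^k(0)$ has degree $d^k\ge2$ and a simple root at $0$. Any other root gives a fixed point $\alpha=P^{k+1}(0)\ne0$. The critical point is strictly preperiodic, so all cycles of $P$ in $\C$ are repelling. This proves (1) for bounded $k$, and $\mu=d$ proves (2) for bounded $M$. It remains to treat large $l$, where $l=k$ if $k\ge1$ and $l=m$ if $k=0$.

\emph{The parameter.} Choose an affine coordinate $x$, centred at $d^{-1/(d-1)}$, in which
\[
P(x)=x+v(x),\qquad v(x)=\eps+x^2+O(x^3).
\]
Only the constant term $\eps$ depends on the parameter. Write $\eps=\pi^2/N^2$ with $|N-l|\le\sqrt l$. There are two fixed points $x=\pm\pi i/N+O(l^{-2})$, holomorphic in $1/N$. Let $\alpha$ be one of them. Our \emph{target} is the point $\zeta=0$ if $k=0$, and the point $\zeta=\beta\alpha$ otherwise.

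For $\eps=0$, the critical orbit satisfies $-1/x_j=j+O(\log j)$. The preimages of the target accumulate on the whole Julia set, which meets the repelling petal. So the target has a backward orbit with $1/x_{-j}=j+O(\log j)$; see \cite[\S\S4, 10]{Mi}. These preimages are not critical, because the critical point is neither periodic nor in the Julia set. Any fixed initial parts of the two orbits persist for small $\eps$.

Introduce $\tau$ by $x=-\frac\pi N\cot\frac{\pi\tau}N$, so that $\mathrm d\tau=\mathrm dx/(x^2+\eps)$. Consider the rectangle $0<\operatorname{Re}(\tau/N)<1$, $|\operatorname{Im}(\tau/N)|<1$. There, when $|\tau|$ and $|N-\tau|$ are large, $P$ reads
\[
\tau\mapsto\tau+1+O(|\tau|^{-1}+|N-\tau|^{-1}).
\]
By induction, up to $j=\lceil l/2\rceil$, the forward orbit has coordinate $j+O(\log j)$ and the backward orbit has coordinate $N-j+O(\log j)$. Matching them in the middle is a holomorphic equation $N-l+O(\log l)=0$. It has a solution by Rouch\'e's theorem. For this $N$, the critical orbit $(x_j)$ reaches the target at time $l$.

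The product of the multipliers of the two fixed points is $1+O(l^{-2})$. When $k\ge1$ both are repelling, and (1) follows.

\emph{The eigenvalue equation.} Put $a_j=1/(P^{j-1})'(x_1)$ and $D_i(\mu)=\sum_{1\le j\le i}a_j\mu^j$. In the cases of (2), the critical orbit is a fixed point of $F$. The numbers $y_i=D_i(\mu)/(a_i\mu^i)$ satisfy $y_1=1$ and $\mu y_{i+1}=P'(x_i)y_i+\mu y_1$. So they form an eigenvector if $y_k=\beta y_M$. This condition reads
\begin{equation}\label{eq:char}
D_l(\mu)=0\quad(k=0),\qquad (\mu/\lambda-1)D_l(\mu)=a_{l+1}\mu^{l+1}\quad(m=1);
\end{equation}
compare \cite{BEK}.

Let $j'=\min(j,l-j)$. For $j'$ larger than a constant, the estimates on $\tau$ give
\[
|v(x_j)|\asymp j'^{-2},\qquad x_j^2=j'^{-2}+O(j'^{-3}\log j'+l^{-2}).
\]
The ratio of consecutive terms of $a_jv(x_j)$ is $1+O(v(x_j))$. Hence $a_jv(x_j)=b(1+O(1/j'))$, with $|b|\asymp1$. The remaining $a_j$ are bounded, including $a_{l+1}$ when $m=1$.

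Let $\nabla$ be the forward difference. Then $\nabla^ra_j=a_jR_r(x_j)$, where $R_0=1$ and $R_{r+1}=(R_r\circ P)/P'-R_r$. Give $x$ weight $1$ and $\eps$ weight $2$. The terms of lowest weight in $R_1,R_2,R_3$ are $-2x$, $2x^2-2\eps$ and $8\eps x$. So for some constant $\kappa$,
\[
R_3+4\eps R_1=\kappa x^4+O(|x|^5+|\eps x^2|+|\eps|^2).
\]
Extend $(a_j)_{1\le j\le l}$ by zero and put $e_j=\nabla^3a_j+4\eps\nabla a_j$. The $e_j$ are bounded near the two ends, and elsewhere
\[
e_j=\kappa b\,j'^{-2}+O(j'^{-3}\log j'+l^{-2}).
\]
By telescoping, $\sum_je_j=0$. Also $\sum_{j\le l/2}e_j$ is the value of $a_j(R_2+4\eps)$ in the middle, which is $2b+O(1/l)$.

Write $\mu=e^{s/l}$ with $|s-4\pi i|\le1$. In the sum $E=\sum e_j\mu^j$, expand $\mu^j$ about $1$ for $j\le l/2$ and about $e^s$ for $j>l/2$. This gives
\[
E=b\,(1-e^s)\Bigl(2+\kappa s\,\frac{\log l}l\Bigr)+O(1/l).
\]
On the other hand $E=\xi(\xi^2+4\eps)D_l(\mu)$, where $\xi=\mu^{-1}-1$. On our disc, $|\xi(\xi^2+4\eps)|\asymp l^{-3}$ and $|\mu/\lambda-1|\asymp l^{-1}$. So each equation in \eqref{eq:char} is equivalent to a holomorphic equation of the form $1-e^s=O(1/l)$. By Rouch\'e's theorem it has a root $s=4\pi i+O(1/l)$. For this root, $\log|\mu|=O(l^{-2})$.
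\end{proof}

\subsection{Small eigenvalues along long cycles}
Now let $k\ge1$ and $m\ge2$. We first exclude invariant fields of subspaces.

\begin{lemma}\label{lem:irred}
Let $x\mapsto N_x\subset\M^*$ be a rational field of subspaces of dimension $r\ge1$, invariant under scaling. Suppose that $N_x$ annihilates $x$ and that $F^*N=N$. Then $r=M-2$.
\end{lemma}

\begin{proof}
We use the two coordinate systems $x_i$ and $y_i=x_{i+1}-x_1$, $1\le i<M$. They satisfy $y_i\circ F=x_i^d$. Represent $N$ by a homogeneous $r$-form $\omega$ with coprime polynomial coefficients of degree $\nu$. Write
\[
\omega=\prod_{i\in T}x_i\sum_If_I(x)\frac{\mathrm dx_I}{x_I}=\prod_{i\in T'}y_i\sum_I\tilde f_I(y)\frac{\mathrm dy_I}{y_I},
\]
where the $f_I$ are coprime polynomials, and so are the $\tilde f_I$. An index $i$ lies in $T$ exactly when $x_i\nmid f_I$ for some $I\ni i$. The same rule describes $T'$.

Invariance gives $f_I(x)=\tilde f_I(x_1^d,\dots,x_{M-1}^d)$, up to a common constant. Hence $T=T'$, and $\nu+r-|T|=d(\nu+r-|T|)$. So the $f_I$ are constant. Thus $N$ is given by one subspace $\mathfrak n\subset\C^{M-1}$ in both frames $\mathrm dx_i/x_i$ and $\mathrm dy_i/y_i$.

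For $a\in\mathfrak n$ and $\xi\in\mathfrak n^\perp$, with $\xi_M=\xi_k$, it follows that
\[
\sum_ia_i\,\frac{\xi_{i+1}x_{i+1}-\xi_1x_1}{x_{i+1}-x_1}=0 .
\]
Let $J$ be the set of $j<M$ such that $\xi_j=\xi_1$ for all $\xi\in\mathfrak n^\perp$. Looking at poles, we see that $i+1\in J$ whenever $i\le M-2$ and $a_i\ne0$.

The coordinates of $a$ have sum zero, so a nonzero $a$ has such an index $i$. As $1\in J$, we get $|J|\ge2$. For distinct $j,j'\in J$, the difference of the corresponding basis vectors lies in $\mathfrak n$. So $j\in J$ and $j\le M-2$ imply $j+1\in J$. Therefore $J$ contains every index, and $\dim\mathfrak n^\perp=1$.
\end{proof}

\begin{proposition}\label{prop:upB}
Let $\lambda$ be as in Proposition \ref{prop:upA}(1). Then $\gamma_{k,m}\le d^{1-w}\log|\lambda|$.
\end{proposition}

\begin{proof}
Put $\sigma=d^{1-w}$. The point $z=(P^i(0))_{1\le i\le M}$ is fixed by $F$. Its coordinates $z_1,\dots,z_{k+1}$ are distinct and nonzero, and $z_{k+1}=\dots=z_M=\alpha$. So $D_zF$ is invertible. If it has an eigenvalue of modulus at most $|\lambda|^\sigma$, we are done. Otherwise the local inverse $g$ of $F$ contracts a ball $V$ about $z$, for a suitable norm, by a factor $\varrho<|\lambda|^{-\sigma}$.

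Below, $n$ runs through the multiples of $m$. At each step of $g$, the difference of two slots is divided by a number which tends to $\lambda$ exponentially fast. Hence
\[
\kappa(x)=\lim_{n\to\infty}\lambda^n\bigl(g^n(x)_i-g^n(x)_M\bigr)_{k<i\le M}
\]
exists uniformly on $V$, and its coordinates are pairwise distinct outside $\Delta$. We have $\kappa(z)=0$ and $\kappa\circ g^m=\lambda^{-m}\kappa$. By homogeneity of $F$, the map $\kappa$ is constant along complex rays.

\emph{Step 1: a backward orbit with $w-1$ critical steps.}
We pull $z$ back in such a way that one set of labels, the \emph{cluster}, sits at one point, and there are no other coincidences. At first the cluster consists of all the slots. A preimage $x$ of $y$ is a choice of roots $x_i=(y_{i+1}-y_1)^{1/d}$ for $i<M$, with $x_M=x_k/\beta$.

If the cluster does not contain the label $1$, we choose a common nonzero root for it. If it contains $k+1$, we may put either $x_M$ or $x_k$ at this root. In the second case we say that the slot is \emph{released}. If the cluster contains $1$, the step is \emph{critical}. The label $1$ disappears and the cluster goes to $0$. It then keeps both $k$ and $M$ if it contained $k+1$. None of these steps creates another coincidence.

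Suppose that the cluster consists of slots, and that those in one class are $s,s-k,\dots,s-(r-1)k$. Wait until slot $s$ has label $k+1$, and release it. Then exactly $r$ critical steps follow, at intervals of $k$, after which the cluster consists of the other slots. Do this for $r=p,\dots,1$ in each class, omitting the very last release.

After $w-1$ critical steps we reach a point $x^*\notin\Delta$. Its cluster is a single label $j$ with $k<j<M$ and $x_j^*=0$. Let $X\in\M$ be the $j$-th basis vector. It is not proportional to $x^*$.

Now pull $g^n(x)$ back along this orbit, for $x\in V\setminus\Delta$. After $i$ critical steps, the differences within the cluster are $\lambda^{-n/d^i}$ times functions which converge to nonzero limits. The distance to the chosen orbit is $O(|\lambda|^{-n/d^i}+\varrho^n)$. Both facts follow by induction. A noncritical step multiplies the limits by a nonzero constant, and a critical step takes $d$-th roots of distinct nonzero differences. At the last step only the coordinate $j$ is ramified. So the final point is
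\begin{equation}\label{eq:slow}
x^*+\lambda^{-n\sigma}\bigl(\Psi(\kappa(x))\,X+o(1)\bigr),
\end{equation}
locally uniformly in $x$.

Here $\Psi$ is a multivalued holomorphic function of $m$ distinct points. It does not vanish, it is homogeneous of degree $\sigma$, and $|\Psi(\kappa)|=O(\|\kappa\|^\sigma)$. Each of its branches arises from a choice of roots.

\emph{Step 2: a transverse return.}
For $x\notin\Delta$, let $\mathcal E_x$ be the set of germs at $x$ of the form $\Psi\circ\kappa\circ\chi$, where $\chi$ is an inverse branch of an iterate of $F$ with $\chi(x)\in V$. Let $N_x$ be the span of their differentials. We claim that $N_x$ is the whole annihilator of $x$.

Inverse branches continue along all paths outside $\Delta$. They are locally uniformly bounded, since $\|F(x)\|\ge\|x\|$ for large $x$. By Vitali's theorem, the continuations of $g^n\circ\chi$ along a given path converge uniformly to $z$. Replacing $\chi$ by $g^n\circ\chi$ multiplies the germ by a constant. So, up to constants, the family $\mathcal E$ is preserved by analytic continuation. Its germs are not constant, because $\Psi\circ\kappa$ is nonzero and tends to $0$ at $z$.

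Thus $N$ defines a meromorphic field of some dimension $r\ge1$ on $\PP(\M)\setminus\Delta$. By construction $N_x\subset F^*N_{F(x)}$, so $F^*N=N$ at generic points.

Every hyperplane of $\Delta$ has an iterated preimage not contained in $\Delta$. Otherwise some hyperplanes of $\Delta$ would form a totally invariant cycle, and they would all be critical. But the only critical hyperplane of $\Delta$ is $\{x_k=0\}$, and its image $\{x_1=x_{k+1}\}$ is different from it. By invariance, $N$ therefore extends meromorphically across generic points of $\Delta$. It is rational by the theorems of Levi and Chow. Lemma \ref{lem:irred} gives $r=M-2$.

The set $Z$ where $\dim N_x<M-2$ is a proper analytic subset of $\PP(\M)\setminus\Delta$, and $F^{-1}(Z)\subset Z$. The preimages of a point outside the post-critical set equidistribute to the equilibrium measure, which gives no mass to pluripolar sets \cite{BD,DS}. Since $Z\cup\Delta$ is closed and pluripolar, $Z$ is empty. This proves the claim.

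\emph{Step 3: closing up.}
By the claim, there is $\psi=\Psi\circ\kappa\circ\chi\in\mathcal E_{x^*}$ with $\mathrm d\psi(X)\ne0$ at $x^*$. By \eqref{eq:slow}, on a small ball about $x^*$ we have inverse branches
\[
\Phi_n(x)=x^*+\lambda^{-n\sigma}\bigl(\psi(x)X+o(1)\bigr)
\]
of $F^{n+n_0}$, with $n_0$ fixed. For large $n$, the map $\Phi_n$ has a fixed point $x^{(n)}$, and $x^{(n)}\to x^*$. The trace of $D\Phi_n$ at $x^{(n)}$ is $\lambda^{-n\sigma}(\mathrm d\psi(X)+o(1))$. Hence $D_{x^{(n)}}F^{n+n_0}$ has a nonzero eigenvalue of modulus $O(|\lambda|^{n\sigma})$. Let $n\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorems A and A$'$]
The maps $F_{k,m}$ and $G_{k,m}$ are conjugate. Theorem A follows from Propositions \ref{prop:lowA} and \ref{prop:upA}(2). The lower bound in Theorem A$'$ is Proposition \ref{prop:lowB}, since $L=pk$. The upper bound follows from Proposition \ref{prop:upA}(2) when $m=1$, and from Propositions \ref{prop:upA}(1) and \ref{prop:upB} when $m\ge2$.
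\end{proof}

\end{document}
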